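\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\act}{\triangleleft}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\sdp}[2]{\ell(#1\Rightarrow #2)}
\newcommand{\wtp}[2]{\mathrm{wt}(#1\Rightarrow #2)}

\begin{document}

\title{The tilted Bruhat theorem for Kac--Moody Weyl groups}
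\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the tilted Bruhat theorem of Lenart, Naito, Sagaki, Schilling and Shimozono from finite Weyl groups to the Weyl group of an arbitrary generalized Cartan matrix, with no condition on the parabolic subgroup. In the same generality we prove Postnikov's lemma on the weights of paths in the quantum Bruhat graph, and we lift this graph to the affine Bruhat order and to the level-zero weight poset.

As applications, we show that the Demazure product proposed by Dean for Kac--Moody affine Weyl semigroups is well defined and associative in all types, and that it describes the Kac--Moody affine Hecke algebra at $\qq=0$. The last statement proves a conjecture of Muthiah and Pusk\'as.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to determine how shortest paths in the quantum Bruhat graph (QBG) of an infinite Weyl group $W$ interact with parabolic cosets. We prove that for every generalized Cartan matrix, every $u\in W$ and every coset $zW_J$, there is one element $m\in zW_J$ such that
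\begin{equation}\label{E:intro}
 \sdp{u}{v}=\sdp{u}{m}+\sdp{m}{v}\qquad\text{for all $v\in zW_J$,}
\end{equation}
where $\sdp{u}{v}$ is the directed distance in the QBG. The matrix need not be symmetrizable, and $W_J$ may be infinite.

The QBG of a finite Weyl group was introduced by Brenti, Fomin and Postnikov~\cite{BFP}. Postnikov~\cite[Lemma 1]{Po} showed that the shortest paths between two vertices have a common weight, which bounds the weight of every other path from below. Lam and Shimozono~\cite{LS} lifted the graph to the affine Bruhat order. For finite $W$, statement \eqref{E:intro} is the tilted Bruhat theorem of Lenart, Naito, Sagaki, Schilling and Shimozono~\cite[Theorem 7.1]{LNSSS}, a quantum counterpart of Deodhar's lift~\cite{D}. Their paper also relates the graph to Littelmann's poset~\cite{Li} of level-zero weights. Later developments include the Deodhar lift for the semi-infinite Bruhat order~\cite{KNS}, Schremmer's formulas for the affine Bruhat order and the Demazure product~\cite{Sch}, and tilted Richardson varieties~\cite{GGG,HY}. All of these take $W$ to be finite.

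For infinite $W$ the QBG arises from the semigroup $W^+$ that indexes the standard basis of the Iwahori--Hecke algebra of a $p$-adic Kac--Moody group~\cite{BKP,BPGR}. Its edges appear in the description of Bruhat covers in $W^+$~\cite{We,Ph,HP}. Muthiah and Pusk\'as~\cite[Conjecture 7.3]{MP} conjectured that at $\qq=0$ a product of two standard basis elements is, up to sign, a standard basis element. This would define a Demazure product on $W^+$. Dean~\cite{De1,De2} proposed to define that product by Schremmer's formula instead. In type $A_1^{(1)}$ he proved that shortest paths have a common weight, that the formula is well defined at nonzero level, and that it is associative at level greater than one. In general type the required properties of the QBG have remained conjectural; see the introduction of~\cite{HP}.

The proofs known for finite $W$ are not available here. The induction on quantum length in~\cite{LNSSS} uses the highest root, and the duality of the QBG uses the longest element. The shellability theorem of~\cite{BFP} is false for infinite $W$ (Example~\ref{X:shell}).

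We work instead with a family of orders on $Y\rtimes W$, where $Y$ is the coweight lattice. There is one order for each point of the apartment, and each is a version of Lusztig's generic Bruhat order~\cite{Lu}. Our main tool, the sweeping theorem, compares the orders at the two ends of a segment whose direction lies in the Tits cone: a principal ideal for the first order has a greatest element for the second. This element is found by reflecting the segment whenever it is about to cross a wall downwards. Folded paths of this kind are familiar from LS galleries~\cite{GL}, alcove walks~\cite{Ra}, the alcove model~\cite{LP} and Hecke paths~\cite{KM,GR}. What has to be proved is that the procedure preserves order, although the segment may meet infinitely many walls. This rests on a rank two lemma, which takes over the role of the Diamond Lemmas of~\cite{LNSSS} and confines the argument to finitely many walls.

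Two limitations should be mentioned. The parabolic graph of~\cite{LNSSS} need not be strongly connected for infinite $W$ (Remark~\ref{R:PQBG}), so our parabolic statements are phrased in terms of cosets in the full graph. Also, we do not settle the question in~\cite[Section 7]{MP} of whether the Demazure product is the Bruhat maximum of the products of smaller elements.

Section~\ref{S:notation} fixes notation, and Section~\ref{S:orders} relates the generic Bruhat orders to the QBG. The sweeping theorem (Theorem~\ref{T:sweep}) is proved in Section~\ref{S:sweep}. In Section~\ref{S:tilted} we deduce Postnikov's lemma (Theorem~\ref{T:post}) and the tilted Bruhat theorem together with its dual (Theorem~\ref{T:tilted}). The two lifts are given in Section~\ref{S:lifts}. Section~\ref{S:dem} treats the Demazure product (Theorems~\ref{T:dem} and~\ref{T:formula}), and Section~\ref{S:hecke} the conjecture of Muthiah and Pusk\'as (Theorem~\ref{T:hecke}).

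\section{Notation}\label{S:notation}

\subsection{Kac--Moody root datum}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Fix dual lattices $Y$ and $X$, and linearly independent families $\alpha_i^\vee\in Y$ and $\alpha_i\in X$ with $\pair{\alpha_i^\vee}{\alpha_j}=a_{ij}$. Let $W$ be the Weyl group, with simple reflections $r_i$, identity $e$ and length $\ell$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of \emph{real} roots, and put $\Inv(w)=\Phi^+\cap w^{-1}\Phi^-$. Choose $\rho\in X\otimes\mathbb{Q}$ with $\pair{\alpha_i^\vee}{\rho}=1$ for all $i$. Put $Q^\vee_+=\sum_i\Z_{\ge0}\alpha_i^\vee$, and write $\xi\ge\xi'$ if $\xi-\xi'\in Q_+^\vee$. For $J\subset I$ let $W_J$, $\Phi_J$ and $Q_J^\vee$ be the associated subgroup, root system and coroot lattice. We write $\chi(S)=1$ or $0$ according as the statement $S$ is true or false.

The Tits cone $Y^+$ is the set of $W$-conjugates of dominant elements of $Y$. Equivalently, it consists of the elements that pair negatively with only finitely many positive roots. Put
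\[
 \Wt=Y\rtimes W,\qquad W^+=Y^+\rtimes W .
\]
For $p=t_\xi w\in\Wt$ we call $\bar p=w$ the linear part.

We shall use the following standard fact on reflection subgroups.

\begin{lem}[{\cite{Dy}, \cite[Section 5.7]{MoP}}]\label{L:dyer}
Let $\beta\ne\gamma$ be in $\Phi^+$, and put $W'=\langle r_\beta,r_\gamma\rangle$ and $\Phi'=W'\{\beta,\gamma\}$. There are $\gamma_1,\gamma_2\in\Phi^+$ such that $\Phi'=W'\{\gamma_1,\gamma_2\}$ and every element of $\Phi'\cap\Phi^+$ is a nonnegative combination of $\gamma_1,\gamma_2$. Moreover $(W',\{r_{\gamma_1},r_{\gamma_2}\})$ is a Coxeter system, in which $wr_{\gamma_i}$ is longer than $w$ if and only if $w\gamma_i\in\Phi^+$.
\end{lem}

\subsection{Walls and admissible segments}
For infinite $W$ the fundamental alcove has no real points, so we adjoin an infinitesimal. Order the field $\R(\epsilon)$ so that $\epsilon$ is positive and smaller than every positive real number. Let $\mathcal O$ be the subring of elements lying between two integers, and let $V=Y\otimes\mathcal O$. The group $\Wt$ acts faithfully on $V$ by $t_\xi w(a)=\xi+wa$.

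The \emph{walls} are the sets $H_{\beta,k}=\{a\in V\mid\pair{a}{\beta}=k\}$ with $\beta\in\Phi^+$ and $k\in\Z$. A point $a$ is \emph{below} (resp.\ \emph{above}) $H=H_{\beta,k}$ if $\pair a\beta<k$ (resp.\ $>k$). The reflection in $H$ is
\[
 r_H=t_{k\beta^\vee}r_\beta,\qquad r_H(a)=a+(k-\pair a\beta)\beta^\vee .
\]
The group $\Wt$ permutes the walls, and $pr_Hp^{-1}=r_{pH}$. A point is \emph{regular} if it lies on no wall. Two regular points lie in the same \emph{alcove} if no wall separates them.

Let $C=\{\nu\in V\mid\pair{\nu}{\alpha_i}>0\text{ for all }i\}$. By the usual induction, a vector lies in $WC$ if it pairs with no root to zero and with only finitely many positive roots negatively. For $\nu\in wC$ put $d(\nu)=\ell(w)$. For $\beta\in\Phi^+$ we then have $d(r_\beta\nu)\neq d(\nu)$, and
\begin{equation}\label{E:d}
 d(r_\beta\nu)<d(\nu)\iff\pair\nu\beta<0 .
\end{equation}
Fix $\eta\in Y\cap C$ and put $o=\epsilon\eta$. Then $0<\pair o\beta<1$ for all $\beta\in\Phi^+$.

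The segment $[a,b]$ consists of the points $a_s=a+s(b-a)$ with $s\in\mathcal O$ and $0\le s\le1$. We call it \emph{admissible} if $a$ and $b$ are regular, $b-a\in WC$, and no $a_s$ lies on two walls.

\begin{lem}\label{L:segment}\hfill
\begin{enumerate}
\item For $y\in W^+$ there is an admissible segment $[a,b]$ such that $a$ is in the alcove of $o$, $b=y(o)$, and $b-a$ lies in the same $W$-translate of $C$ as $b$.
\item For $\mu\in Y^+$ and $c\in\{o,-o\}$ there is an admissible segment from the alcove of $c$ to the alcove of $\mu+c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $y=t_\mu w$ and take $a=\epsilon^2\eta'$ with $\eta'\in(Y\otimes\R)\cap C$. For $\beta\in\Phi^+$, the pairings of $\beta$ with $b=\mu+\epsilon w\eta$ and with $b-a$ are nonzero and of the same sign. They are negative only if $\pair\mu\beta<0$ or $w^{-1}\beta\in\Phi^-$, hence for finitely many $\beta$.

Suppose that the segment meets $H_{\beta,k}\cap H_{\gamma,l}$ with $\beta\neq\gamma$. With $f=\beta-k$ and $g=\gamma-l$ we get $g(b)f(a)=f(b)g(a)$. Since $f(b)\ne0$ and $\beta,\gamma$ are linearly independent, this confines $\eta'$ to a proper affine subspace of $Y\otimes\R$. Choose $\eta'$ outside these countably many subspaces.

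(2) For $c=o$ take the segment $[a,b]$ of (1) with $y=t_\mu$. For $c=-o$ take $[\mu-b,\mu-a]$, noting that the map $a'\mapsto\mu-a'$ permutes the walls.
\end{proof}

\section{Generic Bruhat orders and the quantum Bruhat graph}\label{S:orders}

\subsection{The order attached to a point}
Let $a\in V$ and $p\in\Wt$. We say that $p\to r_Hp$ is a \emph{step at $a$} if $p(a)$ is below $H$. Write $p\preceq_aq$ if a chain of steps at $a$, possibly empty, leads from $p$ to $q$. A step adds a positive multiple of a positive coroot to $p(a)$, so it increases $\pair{p(a)}{\rho}$. Hence $\preceq_a$ is a partial order. For regular $a$ it depends only on the alcove of $a$. From the definition,
\begin{equation}\label{E:equiv}
 p\preceq_aq\iff t_\xi p\preceq_at_\xi q,\qquad\quad p\preceq_{g(a)}q\iff pg\preceq_aqg .
\end{equation}

For $s\in\mathcal O$ put $[s]=\lfloor s\rfloor+\lceil s\rceil$. This function is odd and nondecreasing, and $[s+k]=[s]+2k$ for $k\in\Z$. Define
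\[
 L_a(t_\xi w)=\pair{\xi}{2\rho}-\sum_{\beta\in\Inv(w)}[\pair a\beta].
\]
The next lemma parallels the compatibility of length and Bruhat order proved in~\cite{MO}.

\begin{lem}\label{L:length}\hfill
\begin{enumerate}
\item $L_a(qp)=L_{p(a)}(q)+L_a(p)$.
\item If $a\in H$, then $L_a(pr_H)=L_a(p)$.
\item A step at $a$ increases $L_a$ by a positive integer.
\end{enumerate}
\end{lem}
\begin{proof}
The set of $q$ satisfying (1) for all $p$ and $a$ is closed under products and contains the translations. So let $q=r_i$ and $p=t_\xi w$. The set $\Inv(r_iw)$ is obtained from $\Inv(w)$ by adding $w^{-1}\alpha_i$ or removing $-w^{-1}\alpha_i$. In both cases
\[
 L_a(r_ip)-L_a(p)=-2\pair{\xi}{\alpha_i}-[\pair{a}{w^{-1}\alpha_i}]=-[\pair{p(a)}{\alpha_i}]=L_{p(a)}(r_i).
\]
This proves (1). Let $H=H_{\beta,k}$ and $c\in V$. By (1) we have $L_{r_H(c)}(r_H)=-L_c(r_H)$, so
\[
 2L_c(r_H)=\sum_{\gamma\in\Inv(r_\beta)}\bigl([\pair{r_H(c)}{\gamma}]-[\pair c\gamma]\bigr).
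\]
The sum vanishes if $c\in H$. If $c$ is below $H$, every term is nonnegative because $\pair{\beta^\vee}{\gamma}>0$, and the term $\gamma=\beta$ is positive. Since $L_c(r_H)\in\Z$, parts (2) and (3) follow from (1).
\end{proof}

We abbreviate $\preceq_o$ and $L_o$ to $\preceq$ and $L$. Thus $L(t_\xi w)=\pair{\xi}{2\rho}-\ell(w)$.

\subsection{Quantum Bruhat graph}
The graph $\QB(W)$ has vertex set $W$. For $\beta\in\Phi^+$ it has an edge $w\to wr_\beta$ with label $\beta$ in each of the following cases.
\begin{enumerate}
\item (Bruhat edge, of weight $0$) $\ell(wr_\beta)=\ell(w)+1$.
\item (Quantum edge, of weight $\beta^\vee$) $\ell(wr_\beta)=\ell(w)+1-\pair{\beta^\vee}{2\rho}$.
\end{enumerate}
The weight of a directed path is the sum of the weights of its edges. A path from $u$ to $v$ of weight $\xi$ has
\begin{equation}\label{E:pathlength}
 \ell(v)-\ell(u)+\pair{\xi}{2\rho}
\end{equation}
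edges. For all $w$ and $i$ there is a cycle $w\to wr_i\to w$ of weight $\alpha_i^\vee$. In particular $\QB(W)$ is strongly connected. Let $\sdp uv$ be the length of a shortest path from $u$ to $v$.

\begin{lem}\label{L:steps}
The steps at $o$ that end at $(wt_\xi)^{-1}$ are those that start at
\[
 (wr_\beta t_{\xi+n\beta^\vee})^{-1},\qquad\beta\in\Phi^+,\quad n\in\Z,\quad n\ge\chi(w\beta\in\Phi^-).
\]
Such a step increases $L$ by exactly $1$ if and only if $w\to wr_\beta$ is an edge of $\QB(W)$ of weight $n\beta^\vee$. Every edge starting at $w$ arises in this way.
\end{lem}
\begin{proof}
Let $p=t_{-\xi}w^{-1}$, $H=H_{\beta,k}$ and $n=-k-\pair\xi\beta$. Then $r_Hp$ is the displayed element, and $p(o)$ is above $H$ if and only if $n>-\pair{o}{w\beta}$. This gives the first assertion. The increase of $L$ is $\ell(wr_\beta)-\ell(w)+n\pair{\beta^\vee}{2\rho}$. It is at least $1$ by Lemma~\ref{L:length}, and it grows strictly with $n$. So it can equal $1$ only for $n=\chi(w\beta\in\Phi^-)$. The rest follows from the definition of the edges.
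\end{proof}

\begin{ex}\label{X:shell}
In type $A_1^{(1)}$ we have $\ell(r_\beta)=\pair{\beta^\vee}{\rho}$, so only the two simple roots label quantum edges, and each such edge lowers the length by $1$. Every path from an element of length $3$ to $e$ therefore repeats a label. Thus the label-increasing paths of~\cite{BFP} need not exist.
\end{ex}

\section{The sweeping theorem}\label{S:sweep}

\subsection{Foldings}
Throughout this section $[a,b]$ is an admissible segment, $\nu=b-a$, and $d(p)=d(\bar p\nu)$ for $p\in\Wt$. The letter $K$ always denotes a wall that meets the segment. It does so at a single \emph{time} $s$, and different walls have different times.

We say that $p$ \emph{descends} at $K$ if $p(a)$ is above $pK$, so that $p(b)$ is below it. Otherwise $p$ \emph{ascends} at $K$. If $pK=H_{\beta,k}$, then $p$ descends if and only if $\pair{\bar p\nu}{\beta}<0$. This condition depends only on $\bar p$ and $K$. Exactly one of $p$ and $pr_K=r_{pK}p$ ascends at $K$, and we denote it by $F_K(p)$. By \eqref{E:d} and the definition of a step,
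\begin{equation}\label{E:fold}
 p\text{ descends at }K\quad\Longrightarrow\quad d(pr_K)<d(p),\quad pr_K\prec_ap,\quad p\prec_bpr_K .
\end{equation}

Let $\Wt_N=\{p\mid d(p)\le N\}$, and let $\mathcal K_N$ be the set of walls at which some element of $\Wt_N$ descends. This set is finite. Indeed, $\Wt_N$ has finitely many linear parts, each $\bar p\nu$ pairs negatively with finitely many positive roots, and the segment meets finitely many walls with a given root.

A \emph{folding} of $p$ is obtained as follows. Start with the current element $p$ and pass through the walls in order of time. Whenever the current element $g$ descends at $K$, either replace $g$ by $gr_K$ (a \emph{fold}) or keep it (a \emph{miss}). Only the walls of $\mathcal K_{d(p)}$ play a role, so there are finitely many foldings. The \emph{greedy} folding is the one without misses. Its final element is denoted by $F(p)$. Thus on $\Wt_N$ the map $F$ is the composite of the $F_K$, for $K\in\mathcal K_N$, in order of time.

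\begin{thm}[Sweeping Theorem]\label{T:sweep}
For every $p\in\Wt$, the element $F(p)$ is the greatest element of $\{q\mid q\preceq_ap\}$ with respect to $\preceq_b$. It descends at no wall.
\end{thm}

We prove this by transporting a chain of steps from $a$ to $b$. At each wall the chain has to be repaired, and the inserted elements may descend at walls that were irrelevant before. The following lemma makes the repair without increasing the maximum of $d$, so that the process is finite.

\subsection{A substitute for the Diamond Lemma}

\begin{lem}\label{L:diamond}
Let $K$ have time $s$, and let $p\to p'$ be a step at $a_s$ with $p,p'\in\Wt_N$. Then there is a sequence in $\Wt_N$ from $F_K(p)$ to $F_K(p')$ which is a chain of steps at $a_{s'}$ for all $s'>s$ sufficiently close to $s$.
\end{lem}
\begin{proof}
Write $p'=r_Hp$ with $H=H_{\beta,k}$. Let $M=pK=H_{\gamma,l}$, which is the only wall through $p(a_s)$. Put $g=F_K(p)$ and $g'=F_K(p')$. These lie in $\Wt_N$ by \eqref{E:fold}, and $g(a_s)=p(a_s)$, $g'(a_s)=p'(a_s)$.

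\smallskip\noindent\textbf{Case 1.} Assume that $\beta=\gamma$. Then $r_Hg$ descends at $K$, so $g'=r_Hgr_K$. In the sequence $g\to r_Hg\to r_Hgr_K$, the first arrow is a step at $a_s$, hence at all nearby times. The second is a step at every time $s'>s$. The linear part of $r_Hg$ is $\bar p$ or $\bar p'$, so $r_Hg\in\Wt_N$.

\smallskip\noindent\textbf{Case 2.} Assume that $\beta\ne\gamma$. Choose a rational point $c\in H\cap M$. The group $D=\langle r_H,r_M\rangle$ fixes $c$, so taking linear parts identifies it with the group $W'$ of Lemma~\ref{L:dyer}. Since $\Phi'\subset\Z\beta+\Z\gamma$, there are walls $H_1,H_2$ through $c$ with roots $\gamma_1,\gamma_2$. Their reflections $\sigma_1,\sigma_2$ are the Coxeter generators of $D$. We number them so that $M=fH_1$ for some $f\in D$. Put $g_0=F_K(f^{-1}p)$. Then $g_0\in Dp$, $g_0K=H_1$ and $g_0r_K=\sigma_1g_0$.

The minimal representatives of $D/\langle\sigma_1\rangle$ form a finite or infinite sequence
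\[
 u_0=e,\quad u_1=\sigma_2,\quad u_2=\sigma_1\sigma_2,\quad\dots,\qquad u_{n+1}=\sigma_{i_n}u_n,
\]
in which $i_n$ alternates. Put $g_n=u_ng_0$. The root $u_n\gamma_1$ is positive, it is the root of the wall $g_nK$, and
\begin{equation}\label{E:asc}
 \pair{\bar g_n\nu}{u_n\gamma_1}=\pair{\bar g_0\nu}{\gamma_1}>0 .
\end{equation}
So $g_n$ ascends at $K$. The coset $Dp$ is the union of the pairs $\{g_n,g_nr_K\}$. Hence the $g_n$ are all of its ascending elements, and $g$ and $g'$ are among them.

The point $g_0(a_s)$ lies on $H_1$ and on no other wall. Hence $\kappa=\pair{g_0(a_s)-c}{\gamma_2}$ is nonzero. The root $u_n^{-1}\gamma_{i_n}$ is positive, and it differs from $\gamma_1$ because $u_{n+1}\ne u_n\sigma_1$. Therefore
\[
 \pair{g_n(a_s)-c}{\gamma_{i_n}}=\pair{g_0(a_s)-c}{u_n^{-1}\gamma_{i_n}}
\]
is a positive multiple of $\kappa$. So either every $g_n\to g_{n+1}$ is a step at $a_s$, or every $g_{n+1}\to g_n$ is. Since $\pair{g(a_s)}{\rho}<\pair{g'(a_s)}{\rho}$, the part of the sequence between $g$ and $g'$ is a chain of steps leading from $g$ to $g'$. It remains one at nearby times.

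It remains to bound $d$. Consecutive values $d(g_n)$ are distinct. Suppose that $d(g_n)$ exceeds both $d(g_{n-1})$ and $d(g_{n+1})$. As $\{g_{n-1},g_{n+1}\}=\{\sigma_1g_n,\sigma_2g_n\}$, it follows from \eqref{E:d} that $\bar g_n\nu$ pairs negatively with both $\gamma_1$ and $\gamma_2$. This contradicts \eqref{E:asc}. So the maximum of $d$ on the chain is attained at $g$ or $g'$, and the chain lies in $\Wt_N$.
\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of Theorem~\ref{T:sweep}]
We first show that $q\preceq_ap$ implies $F(q)\preceq_bF(p)$. Choose a chain of steps at $a$ from $q$ to $p$, and $N$ such that it lies in $\Wt_N$. Let $K_1,\dots,K_m$ be the walls of $\mathcal K_N$, with times $s_1<\dots<s_m$. Removing these times cuts $[0,1]$ into intervals $\Gamma_0,\dots,\Gamma_m$.

Let $f$ and $r_Hf$ be in $\Wt_N$. If $f(a_s)\in H$, then one of these two elements descends at $f^{-1}H$, so $s$ is one of the $s_j$. Consequently, if $f\to r_Hf$ is a step at one time of $\Gamma_j$, it is a step throughout $\Gamma_j$.

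We claim that, for each $j$, a chain in $\Wt_N$ of steps on $\Gamma_j$ leads from $F_{K_j}\cdots F_{K_1}(q)$ to $F_{K_j}\cdots F_{K_1}(p)$. This holds for $j=0$. Let $f\to f'=r_Hf$ be a step of the chain for $j-1$. Then $f(a_{s_j})$ is on $H$ or below $H$. In the first case $H=fK_j$, so $f'=fr_{K_j}$ and $F_{K_j}(f)=F_{K_j}(f')$. In the second case Lemma~\ref{L:diamond} gives a chain in $\Wt_N$ of steps on $\Gamma_j$ from $F_{K_j}(f)$ to $F_{K_j}(f')$. Concatenation proves the claim. For $j=m$ it gives $F(q)\preceq_bF(p)$.

By \eqref{E:fold} we have $F(p)\preceq_ap$ and $q\preceq_bF(q)$. This proves the first assertion. If $F(p)$ descended at $K$, then by \eqref{E:fold} the element $F(p)r_K$ would contradict it.
\end{proof}

\subsection{Counting folds}

\begin{lem}\label{L:count}
Let $v\in W$ be such that $v\nu\in C$. If a folding of $p$ has $k$ folds, $n$ misses and final element $p'$, then
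\[
 L_b(p')-L_a(p)=L_b(v)-L_a(v)-k-2n .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{L:length}(1),
\[
 \Lambda_s(g):=L_{a_s}(g)-L_{a_s}(v)=L_{va_s}(gv^{-1})=\pair{g(0)}{2\rho}-\sum_{\beta\in\Inv(\bar gv^{-1})}[\pair{va_s}{\beta}].
\]
Each $\pair{va_s}{\beta}$ increases with $s$. Moreover $g$ descends at $K$ exactly when the root of $vK$ lies in $\Inv(\bar gv^{-1})$. So $\Lambda_s(g)$ drops by $1$ on arriving at a wall where $g$ descends, drops by $1$ on leaving it, and is otherwise constant. At the time of $K$ we have $\Lambda_s(gr_K)=\Lambda_s(g)$ by Lemma~\ref{L:length}(2). Along a folding, a fold therefore lowers $\Lambda_s$ by $1$ and a miss lowers it by $2$.
\end{proof}

\begin{cor}\label{C:saturated}
There is a chain of steps at $a$ from $F(p)$ to $p$ in which every step increases $L_a$ by exactly $1$.
\end{cor}
\begin{proof}
The $k$ folds of the greedy folding give a chain of $k$ steps at $a$ from $F(p)$ to $p$. Apply Lemma~\ref{L:count} to this folding, and also to the unique folding of $F(p)$, which has neither folds nor misses. Subtracting gives $L_a(p)-L_a(F(p))=k$. Now use Lemma~\ref{L:length}(3).
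\end{proof}

\section{Postnikov's lemma and the tilted Bruhat theorem}\label{S:tilted}

\subsection{Statements}
As in~\cite{BFP}, the \emph{$u$-tilted Bruhat order} on $W$ is defined by
\[
 v_1\preccurlyeq_uv_2\iff\sdp{u}{v_2}=\sdp{u}{v_1}+\sdp{v_1}{v_2}.
\]

\begin{thm}[Postnikov's Lemma]\label{T:post}
For $u,v\in W$ there is an element $\wtp uv\in Q_+^\vee$ such that the weights of the paths from $u$ to $v$ in $\QB(W)$ form the set $\wtp uv+Q_+^\vee$. A path is shortest if and only if its weight is $\wtp uv$. Moreover, for $\xi,\xi'\in Y$,
\begin{equation}\label{E:criterion}
 (vt_{\xi'})^{-1}\preceq(ut_\xi)^{-1}\iff\xi'-\xi\ge\wtp uv .
\end{equation}
\end{thm}

\begin{thm}[Tilted Bruhat Theorem]\label{T:tilted}
Let $W$ be the Weyl group of any generalized Cartan matrix, and let $u,z\in W$ and $J\subset I$. There are unique elements $m,m'\in zW_J$ such that for all $v\in zW_J$
\begin{align}
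 \wtp uv&=\wtp um+\wtp mv,\label{E:gate}\\
 \wtp vu&=\wtp{v}{m'}+\wtp{m'}{u}.\label{E:dualgate}
\end{align}
The same identities hold for the distances. In particular $m$ is the least element of $zW_J$ for $\preccurlyeq_u$.
\end{thm}

\subsection{A Deodhar lift}
Fix $z$ and $J$, and let $S=\{q\in\Wt\mid\bar q^{-1}\in zW_J\}$.

\begin{prop}\label{P:lift}
Let $c\in\{o,-o\}$ and $p\in\Wt$. The set $\{q\in S\mid q\preceq_cp\}$ has a greatest element $g$ for $\preceq_c$. There is a chain of steps at $c$ from $g$ to $p$, each increasing $L_c$ by $1$.
\end{prop}
\begin{proof}
Choose a dominant $\lambda\in Y$ with stabilizer $W_J$ and put $\mu=z\lambda$. Then $S=\{q\mid\bar q\mu=\lambda\}$. For every $q$ and $i$, some element with linear part $r_i\bar q$ lies one step below $q$. So there is a $q_0\in S$ with $q_0\preceq_cp$. Put $h(q)=\pair{q(c)}{\rho}$ and choose an integer $N>h(p)-h(q_0)$.

By Lemma~\ref{L:segment}(2) there is an admissible segment from the alcove of $c$ to that of $N\mu+c$. Let $g=F(p)$ for this segment. Theorem~\ref{T:sweep} and \eqref{E:equiv} give $g\preceq_cp$ and
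\begin{equation}\label{E:shift}
 qt_{N\mu}\preceq_cgt_{N\mu}\qquad\text{for all }q\preceq_cp .
\end{equation}
Taking $q=q_0$ and applying $h$, we get
\[
 h(q_0)+N\pair\lambda\rho\le h(g)+N\pair{\bar g\mu}{\rho}\le h(p)+N\pair{\bar g\mu}{\rho}.
\]
Hence $\pair{\lambda-\bar g\mu}{\rho}<1$. But $\lambda-\bar g\mu\in Q^\vee_+$ because $\lambda$ is dominant. So $\bar g\mu=\lambda$, that is, $g\in S$.

For $q\in S$, relation \eqref{E:shift} now reads $t_{N\lambda}q\preceq_ct_{N\lambda}g$, whence $q\preceq_cg$. The last assertion is Corollary~\ref{C:saturated}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{T:post}]
Apply Proposition~\ref{P:lift} with $c=o$, $J=\emptyset$, $z=v$ and $p=u^{-1}$. Write $g=(vt_\omega)^{-1}$. By Lemma~\ref{L:steps}, the chain from $g$ to $p$ gives a path from $u$ to $v$ of weight $\omega$. We claim that the following are equivalent for $\xi\in Y$:
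\begin{enumerate}
\item[(a)] there is a path from $u$ to $v$ of weight $\xi$;
\item[(b)] $(vt_\xi)^{-1}\preceq u^{-1}$;
\item[(c)] $\xi\ge\omega$.
\end{enumerate}
Lemma~\ref{L:steps} shows that (a) implies (b). If (b) holds, then $q=(vt_\xi)^{-1}\preceq g$. So $g(o)-q(o)=\xi-\omega$ is a nonnegative combination of simple coroots, and it is an integral one by Lemma~\ref{L:steps}. This is (c). Finally (c) implies (a), by appending cycles $v\to vr_i\to v$ to the path of weight $\omega$.

Put $\wtp uv=\omega$. The statement on shortest paths follows from \eqref{E:pathlength}, and \eqref{E:criterion} follows from \eqref{E:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tilted}]
Apply Proposition~\ref{P:lift} with $c=o$ and $p=u^{-1}$, and let $m=\bar g^{-1}\in zW_J$. For $v\in zW_J$, criterion \eqref{E:criterion} and the maximality of $g$ give
\[
 (vt_{\wtp uv})^{-1}\preceq g\preceq u^{-1}.
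\]
Applying \eqref{E:criterion} to both inequalities and adding, we get $\wtp uv\ge\wtp um+\wtp mv$. The opposite inequality follows from Theorem~\ref{T:post} by concatenating paths. This proves \eqref{E:gate}.

The involution $\iota(t_\xi w)=t_{-\xi}w$ of $\Wt$ preserves $S$ and satisfies $\iota(p)(-o)=-p(o)$. So $p\preceq q$ if and only if $\iota(q)\preceq_{-o}\iota(p)$. By Proposition~\ref{P:lift} with $c=-o$, the set $\{q\in S\mid u^{-1}\preceq q\}$ has a least element $g'$. Let $m'$ be the inverse of its linear part. For $v\in zW_J$ we have
\[
 u^{-1}\preceq g'\preceq(vt_{-\wtp vu})^{-1},
\]
and \eqref{E:dualgate} follows in the same way.

The identities for distances follow from \eqref{E:pathlength}. They show that $m$ and $m'$ are the only elements of $zW_J$ at minimal distance from $u$ and to $u$, respectively. This gives uniqueness.
\end{proof}

Two elements of the same coset of $W_J$ are joined by a path whose labels are simple roots of $\Phi_J$, and whose weight therefore lies in $Q_J^\vee$. So Theorems~\ref{T:post} and~\ref{T:tilted} give the following parabolic form of Postnikov's lemma.

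\begin{cor}\label{C:parabolic}
Modulo $Q_J^\vee$, the element $\wtp uv$ depends only on $uW_J$ and $vW_J$. It is the least weight modulo $Q_J^\vee$ of a path from the first coset to the second.
\end{cor}

\begin{remark}\label{R:PQBG}
Let $\lfloor w\rfloor$ be the minimal representative of $wW_J$. In the parabolic graph of~\cite{LNSSS}, a quantum edge from $w=\lfloor w\rfloor$ with label $\beta\in\Phi^+\setminus\Phi_J$ requires
\[
 \ell(w)-\ell(\lfloor wr_\beta\rfloor)=\pair{\beta^\vee}{2\rho-2\rho_J}-1,
\]
where $2\rho_J$ is the sum of the positive roots of $\Phi_J$. Take type $A_1^{(1)}$ with $I=\{0,1\}$ and $J=\{1\}$, and let $n\ge1$ be the coefficient of $\alpha_0^\vee$ in $\beta^\vee$. The right side is $4n-1$. The reduced word of $r_\beta$ has $n$ letters $r_0$, so the left side is at most $2n$. Hence that graph has no quantum edges and is not strongly connected.
\end{remark}

\section{Lifting the quantum Bruhat graph}\label{S:lifts}

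\subsection{The generic action}
Let $y\in W^+$, and take foldings along a segment as in Lemma~\ref{L:segment}(1). For $p\in\Wt$ put $p\act y=F(p)y$. By Theorem~\ref{T:sweep} and \eqref{E:equiv},
\begin{equation}\label{E:act}
 p\act y=\max\nolimits_{\preceq}\{qy\mid q\preceq p\}.
\end{equation}
In particular it does not depend on the segment. For finite $W$, compare the generic action in~\cite[Section 5]{Sch}.

\begin{lem}\label{L:exchange}
Let $f,q\in\Wt$, and let $H$ be a wall that does not separate $o$ from $f(o)$. Then $qf\preceq q'r_Hf$ for some $q'\preceq q$.
\end{lem}
\begin{proof}
The points $q(o)$ and $qf(o)$ are on the same side of $qH$. If they are above it, take $q'=qr_H$. If they are below it, take $q'=q$.
\end{proof}

\subsection{The affine Bruhat order}
The Bruhat order on $W^+$~\cite{BKP,Mu} is generated by the relations $y<r_Hy$, where both elements lie in $W^+$ and $H$ does not separate $o$ from $y(o)$.

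\begin{thm}\label{T:affine}
Let $E\subset\Wt$ be finite, and let $\lambda\in Y$ have all $\pair{\lambda}{\alpha_i}$ sufficiently large. Then $p\mapsto t_\lambda p$ identifies $(E,\preceq)$ with an induced subposet of $W^+$. In particular, on any given finite subset of $W$ and for such $\lambda$,
\[
 v_1\preccurlyeq_uv_2\iff t_{\lambda-\wtp{u}{v_1}}v_1^{-1}\ge t_{\lambda-\wtp{u}{v_2}}v_2^{-1}.
\]
\end{thm}
\begin{proof}
Fix a chain of steps for each relation in $E$. Take $\lambda$ so large that $t_\lambda p(o)\in C$ for every $p$ in $E$ or in one of these chains. Then $t_\lambda p\in W^+$. If a point of $C$ is below $H_{\beta,k}$, then $k\ge1$ and $o$ is below it too. So the translated steps are Bruhat relations.

Conversely, by Lemma~\ref{L:exchange} and \eqref{E:act}, $y\le y'$ implies $e\act y\preceq e\act y'$. If $y(o)\in C$, then $e$ descends nowhere along the segment of $y$, so $e\act y=y$. Hence $t_\lambda p\le t_\lambda q$ implies $p\preceq q$. The last assertion follows from \eqref{E:criterion} and \eqref{E:pathlength}.
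\end{proof}

\subsection{The level-zero weight poset}
Let $\lambda\in X$ be dominant with stabilizer $W_J$, and let $\delta$ be a new symbol that pairs to zero with $Y$. Following~\cite{Li}, order $W\lambda+\Z\delta$ by the transitive closure of the relations
\begin{equation}\label{E:littelmann}
 \mu<\mu-\pair{\gamma^\vee}{\mu}(\gamma+n\delta)\qquad\text{for }\gamma\in\Phi,\ \ n\in\Z,\ \ n\ge\chi(\gamma\in\Phi^-),\ \ \pair{\gamma^\vee}{\mu}>0 .
\end{equation}
For finite $W$ the covers of this poset are described in~\cite[Section 6]{LNSSS}.

\begin{thm}\label{T:levelzero}
We have $u\lambda+k\delta\le v\lambda+l\delta$ if and only if $k-l=\pair\xi\lambda$ for some $\xi\ge\wtp uv$.
\end{thm}
\begin{proof}
Send $(wt_\xi)^{-1}$ to $\mu=w\lambda+(k-\pair\xi\lambda)\delta$. Traverse a step of Lemma~\ref{L:steps} downwards. If $\beta\in\Phi_J$, the image does not change. Otherwise it changes by the relation \eqref{E:littelmann} with $\gamma=w\beta$, and every generating relation starting at $\mu$ arises in this way. By \eqref{E:criterion}, the inequality in the theorem therefore holds if and only if $k-l=\pair\xi\lambda$ with $\xi\ge\wtp{u}{v'}$ for some $v'\in vW_J$. By Corollary~\ref{C:parabolic} we may take $v'=v$.
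\end{proof}

\section{The Demazure product}\label{S:dem}

\subsection{Length and positivity}
For $y\in W^+$ let $v\in W$ be the element with $vy(o)\in C$, and write $vy=t_\lambda w$. Then $\lambda$ is dominant and $w$ is minimal in $W_\lambda w$, where $W_\lambda$ is the stabilizer of $\lambda$. Put
\begin{equation}\label{E:ell}
 \ell(y)=L(vy)-L(v)=\ell(v)+\pair{\lambda}{2\rho}-\ell(w).
\end{equation}
This is the length function of~\cite{MO}, up to the change of conventions noted in Section~\ref{S:hecke}. By Lemmas~\ref{L:length}(1) and~\ref{L:count}, a folding of $p$ along the segment of $y$, with $k$ folds, $n$ misses and final element $p'$, satisfies
\begin{equation}\label{E:count}
 L(p'y)=L(p)+\ell(y)-k-2n .
\end{equation}

Call $p$ \emph{$y$-positive} if it descends nowhere, that is, if no wall has $p(o)$ above it and $py(o)$ below it. This depends only on $\bar p$. For example, $v$ is $y$-positive, and so is every $F(p)$. By \eqref{E:count},
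\begin{equation}\label{E:positive}
 L(p\act y)\le L(p)+\ell(y),
\end{equation}
with equality if and only if $p$ is $y$-positive. In that case $p\act y=py$.

\begin{lem}\label{L:rigid}
Let $y,y'\in W^+$ with $\ell(y')\le\ell(y)$, and let $p$ be $y$-positive. If $p\act y'=p\act y$, then $y'=y$.
\end{lem}
\begin{proof}
We have $L(p\act y')=L(p)+\ell(y)\ge L(p)+\ell(y')$. So $p$ is also $y'$-positive, and $py'=py$.
\end{proof}

\subsection{Construction of the product}

\begin{thm}\label{T:dem}
For $x,y\in W^+$ there is a unique $x*y\in W^+$ such that
\[
 (p\act x)\act y=p\act(x*y)\qquad\text{for all }p\in\Wt .
\]
The product $*$ is associative. Every $(x*y)$-positive element is $x$-positive.
\end{thm}
\begin{proof}
By Lemma~\ref{L:rigid}, an element $z\in W^+$ is determined by the map $p\mapsto p\act z$. So uniqueness and associativity follow from existence. Let $[a,b]$ be the segment of $y$.

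\smallskip\noindent\textbf{Step 1.} We construct a current element $f$, initially $x$, which changes finitely many times and obeys the following rule at every wall $K$:
\begin{quote}
(R) if $fK$ separates $o$ from $f(a)$, replace $f$ by $fr_K$; otherwise keep $f$.
\end{quote}
Take $v\in W$ with $vx(o)\in C$, and let $g$ be the current element of the greedy folding of $vx$. The trajectory $s\mapsto g(a_s)$ starts in $C$ and never passes from above a wall to below it. So at each $K$ we have $gK=H_{\beta,k}$ with $k\ge0$, and $g$ folds if $k=0$.

Put $f=wg$ with $w\in W$, initially $w=v^{-1}$. If $k\ge1$, then $w^{-1}(o)$ is below $gK$. So (R) asks for a change exactly when $g$ folds, and we keep $w$. If $k=0$, we keep $w$ when (R) asks for a change. Otherwise we replace $w$ by $wr_\beta$, which cancels the fold of $g$. This gives the required $f$.

Let $f_1$ be the final value of $f$, and put $z=f_1y$. Since $z(o)=f_1(b)\in WC$, we have $z\in W^+$. By (R), the trajectory $s\mapsto f(a_s)$ never crosses a wall towards the side of $o$. So every wall that separates $o$ from $x(o)$ also separates $o$ from $z(o)$. It follows that $z$-positive elements are $x$-positive.

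\smallskip\noindent\textbf{Step 2.} We show that $p\act z\preceq(p\act x)\act y$. Let $q\preceq p$. Each change of $f$ replaces it by $r_Hf$, where $H=fK$ does not separate $o$ from $r_Hf(o)$. Repeated use of Lemma~\ref{L:exchange} gives $qf_1\preceq q'x$ for some $q'\preceq q$. So $qf_1\preceq p\act x$, and $qz\preceq(p\act x)\act y$ by \eqref{E:act}.

\smallskip\noindent\textbf{Step 3.} We prove the opposite inequality. Now let $g$ be the current element of the greedy folding of $p\act x$, and put $h=gf^{-1}$. Initially $h=(p\act x)x^{-1}\preceq p$. Consider a wall $K$ and put $H=fK$, so that $hH=gK$. If both or neither of $f$ and $g$ change, then $h$ is unchanged. Otherwise $h$ is replaced by $hr_H$, and there are two cases.
\begin{itemize}
\item Only $g$ changes. Then $o$ and $f(a)$ are on the same side of $H$. So $h(o)$ is on the same side of $hH$ as $g(a)$, which is above it.
\item Only $f$ changes. Then $o$ and $f(b)$ are on the same side of $H$. So $h(o)$ is on the same side of $hH$ as $g(b)$, which is above it.
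\end{itemize}
In both cases $hr_H\prec h$. Hence the final value $h_1$ satisfies $h_1\preceq p$, and
\[
 (p\act x)\act y=h_1f_1y=h_1z\preceq p\act z .\qedhere
\]
\end{proof}

\subsection{The formula of Schremmer and Dean}
Write $y=w_yt_{\mu_y}$ for $y\in W^+$. The set $\LP(y)$ of length positive elements~\cite{Sch,De1} consists of the $v\in W$ such that
\[
 \pair{\mu_y}{v\beta}+\chi(v\beta\in\Phi^+)-\chi(w_yv\beta\in\Phi^+)\ge0\qquad\text{for all }\beta\in\Phi^+ .
\]
For $p=(w_yv)^{-1}$ the left side is $\lceil\pair{py(o)}{\beta}\rceil-\lceil\pair{p(o)}{\beta}\rceil$. So $v\in\LP(y)$ if and only if $(w_yv)^{-1}$ is $y$-positive.

For finite $W$ the following formula is~\cite[Theorem 5.11]{Sch}. In general its right side is the definition proposed in~\cite{De1}.

\begin{thm}\label{T:formula}
Let $x,y\in W^+$, and let $(u,v)\in\LP(x)\times\LP(y)$ minimize $\sdp{u}{w_yv}$. Then
\[
 x*y=w_xuv^{-1}\,t_{vu^{-1}\mu_x+\mu_y-v\,\wtp{u}{w_yv}}
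\]
and $\ell(x*y)=\ell(x)+\ell(y)-\sdp{u}{w_yv}$. In particular Dean's product is independent of all choices, and is associative on the whole of $W^+$.
\end{thm}
\begin{proof}
Put $z=x*y$. For an arbitrary pair $(u,v)\in\LP(x)\times\LP(y)$ let
\[
 p=(w_xu)^{-1},\qquad q=t_{u^{-1}\mu_x-\wtp{u}{w_yv}}(w_yv)^{-1}.
\]
Then $p$ is $x$-positive and $q$ is $y$-positive. By \eqref{E:criterion}, $q$ is the greatest element with its linear part below $p\act x=px=t_{u^{-1}\mu_x}u^{-1}$. By \eqref{E:pathlength}, $L(q)=L(px)-\sdp{u}{w_yv}$. Since $qy\preceq(p\act x)\act y=p\act z$, we obtain
\begin{equation}\label{E:squeeze}
 L(p)+\ell(x)+\ell(y)-\sdp{u}{w_yv}=L(qy)\le L(p\act z)\le L(p)+\ell(z).
\end{equation}
If both inequalities are equalities, then $qy=p\act z=pz$. So $z=p^{-1}qy$, which is the stated formula. It remains to show that equality holds for one pair, since it then holds for every minimizing pair.

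Choose a $z$-positive $p\in W$. By Theorem~\ref{T:dem} it equals $(w_xu)^{-1}$ with $u\in\LP(x)$. Let $g=F(px)$, taken along the segment of $y$, so that $gy=p\act z=pz$. As $g$ is $y$-positive, $\bar g=(w_yv)^{-1}$ with $v\in\LP(y)$. For this pair $g\preceq q$. Therefore
\[
 L(qy)=L(q)+\ell(y)\ge L(g)+\ell(y)=L(gy)=L(p)+\ell(z),
\]
and equality holds in \eqref{E:squeeze}.
\end{proof}

\section{The Hecke algebra at $\qq=0$}\label{S:hecke}

\subsection{The standard basis}
Let $R$ be the ring obtained from $\Z$ by adjoining all rational powers of an indeterminate $\qq$, and put $\zeta=\qq^{1/2}-\qq^{-1/2}$. The Bernstein--Lusztig algebra $\mathcal A$~\cite{BPGR} has the $R$-basis $\Theta_\xi\Tt_w$ with $\xi\in Y$ and $w\in W$. The $\Theta_\xi$ span the group algebra $R[Y]$. The $\Tt_w$ span the Hecke algebra of $W$, with generators $\Tt_i$ normalized by $\Tt_i-\Tt_i^{-1}=\zeta$. Finally,
\[
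 \Tt_i\Theta_\xi-\Theta_{r_i\xi}\Tt_i=\zeta\,\frac{\Theta_\xi-\Theta_{r_i\xi}}{1-\Theta_{-\alpha_i^\vee}} .
\]

The Kac--Moody affine Hecke algebra is the subalgebra of $\mathcal A$ with the standard basis $(T_y)_{y\in W^+}$. This basis is determined by $T_{t_\lambda}=\qq^{\pair\lambda\rho}\Theta_\lambda$ for dominant $\lambda$, by $T_{r_i}=\qq^{1/2}\Tt_i$, and by the rules $T_{r_iy}=T_{r_i}T_y$ and $T_{yr_i}=T_yT_{r_i}$, each valid when the multiplication by $r_i$ increases the length. Every product $T_xT_y$ is a finite $\Z[\qq]$-linear combination of the $T_z$. These facts are due to~\cite{BPGR,Mu} and are recalled in~\cite[Section 2]{MP}. The conventions of~\cite{Mu,MO,MP} are obtained from ours by $t_\mu w\mapsto w^{-1}\pi^\mu$, together with the anti-automorphism of $\mathcal A$ that fixes all $\Tt_i$ and $\Theta_\xi$.

\begin{thm}\label{T:hecke}
For all $x,y\in W^+$,
\[
 T_xT_y\equiv(-1)^{\ell(x)+\ell(y)-\ell(x*y)}\,T_{x*y}\pmod{\qq}.
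\]
In particular \cite[Conjecture 7.3]{MP} holds.
\end{thm}

For $p=t_\xi w$ put $\Et_p=\Theta_\xi\Tt_{w^{-1}}^{-1}$ and $E_p=\qq^{L(p)/2}\Et_p$. By triangularity, each of these families is a basis of $\mathcal A$. With $y=v^{-1}t_\lambda w$ as in \eqref{E:ell}, the rules above give
\begin{equation}\label{E:Ty}
 \qq^{-\ell(y)/2}\,T_y=\Tt_{v^{-1}}\Theta_\lambda\Tt_{w^{-1}}^{-1}=\Et_v^{-1}\Et_{vy}.
\end{equation}

\subsection{A folding formula}
The next proposition is an analogue of the alcove walk formula of~\cite{Ra} for Lusztig's periodic module~\cite{Lu}; compare also the counts of Hecke paths in~\cite{BPGR}. We give a direct proof using intertwiners.

\begin{prop}\label{P:walk}
For $p\in\Wt$ and $y\in W^+$,
\[
 E_pT_y=\sum(\qq-1)^k\qq^nE_{p'y}.
\]
The sum is over the foldings of $p$ along the segment of $y$, and $k$, $n$, $p'$ denote the number of folds, the number of misses and the final element.
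\end{prop}
\begin{proof}
Identify $\mathcal A$ with the free module $R[\Wt]$ by $\Et_p\leftrightarrow p$. Put $U_K(p)=p+\zeta\,pr_K$ if $p$ descends at $K$, and $U_K(p)=p$ otherwise. Let $U$ be the composite of the $U_K$ in order of time, and put
\[
 \mathcal U_y(p)=U(p)y=\sum\zeta^k\,p'y .
\]
By \eqref{E:count} and \eqref{E:Ty}, we must show that $\mathcal U_y$ is right multiplication by $\Et_v^{-1}\Et_{vy}$ in $\mathcal A$. Since $\mathcal U_y(v)=vy$, it suffices to show that $\mathcal U_y$ is left $\mathcal A$-linear. It commutes with left translations, that is, with the $\Theta_\xi$.

Fix $i\in I$ and put $\tau=t_{\alpha_i^\vee}$. For a regular point $c$ let $B_c(p)=r_Hp$, where $H$ is the lowest wall with root $\alpha_i$ that has $p(c)$ below it. Put
\[
 \Psi_c=r_i(1-\tau-\zeta B_c),
\]
where $r_i$ and $\tau$ act by left multiplication in $R[\Wt]$. We claim that $U\Psi_a=\Psi_bU$.

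Restrict to the span of $\Wt_N$, which $\Psi_c$ maps into the span of $\Wt_{N+1}$. If $pK$ has root $\alpha_i$, then one of $p$ and $r_ip$ descends at $K$. So the restriction of $\Psi_{a_s}$ is defined, by the same formula, and is constant between consecutive times of $\mathcal K_{N+1}$. Let $K\in\mathcal K_{N+1}$, and use the subscripts $-$ and $+$ for the operators before and after its time. It is enough to check that $U_K\Psi_-(p)=\Psi_+U_K(p)$ for $p\in\Wt_N$.

\smallskip\noindent\textbf{Case 1.} The root of $pK$ is not $\alpha_i$. At the time $s$ of $K$, the point $p(a_s)=pr_K(a_s)$ lies on no wall with root $\alpha_i$. So $\Psi_-$ and $\Psi_+$ act on all the terms concerned as left multiplication by one element of the group ring of $\langle r_i,\tau\rangle$. This group does not affect descending at $K$, because $r_i$ permutes $\Phi^+\setminus\{\alpha_i\}$. The identity follows.

\smallskip\noindent\textbf{Case 2.} The root of $pK$ is $\alpha_i$. The span of $\langle r_i,\tau\rangle p$ is free over $R[\tau^{\pm1}]$, with basis $F_K(p)$, $F_K(p)r_K$. In this basis
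\[
 U_K=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},\quad
 r_iU_Kr_i=\begin{pmatrix}1&0\\\zeta&1\end{pmatrix},\quad
 B_-=\begin{pmatrix}0&\tau\\1&0\end{pmatrix},\quad
 B_+=\begin{pmatrix}0&1\\\tau&0\end{pmatrix}.
\]
The identity follows from
\[
 r_iU_Kr_i\,(1-\tau-\zeta B_-)=\begin{pmatrix}1-\tau&-\zeta\tau\\-\zeta\tau&1-\tau-\zeta^2\tau\end{pmatrix}=(1-\tau-\zeta B_+)\,U_K .
\]

This proves the claim. Since $\Psi_a=\Psi_o$ and $\Psi_b(p)y=\Psi_o(py)$, the operator $\mathcal U_y$ commutes with $\Psi_o$ for every $y\in W^+$.

Next we identify $\Psi_o$. The segment of $y=r_j$ meets only the wall $H_{\alpha_j,0}$, so
\[
 \mathcal U_{r_j}(p)=pr_j+\chi(\bar p\alpha_j\in\Phi^+)\,\zeta p .
\]
This is right multiplication by $\Tt_j$. Thus $\Psi_o$ commutes with right multiplication by every $\Tt_w$. It also satisfies $\Psi_o\Theta_\xi=\Theta_{r_i\xi}\Psi_o$, and
\[
 \Psi_o(1)=(1-\Theta_{-\alpha_i^\vee})\Tt_i^{-1}-\zeta\Theta_{-\alpha_i^\vee}=(1-\Theta_{-\alpha_i^\vee})\Tt_i-\zeta=:\phi_i .
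\]
The Bernstein relation gives $\phi_i\Theta_\xi=\Theta_{r_i\xi}\phi_i$. Hence $\Psi_o$ is left multiplication by $\phi_i$.

It follows that $\mathcal U_y$ commutes with left multiplication by $(1-\Theta_{-\alpha_i^\vee})\Tt_i$. Since $\mathcal A$ is a free left module over the domain $R[Y]$, it commutes with left multiplication by $\Tt_i$. As $i$ was arbitrary, $\mathcal U_y$ is left $\mathcal A$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hecke}]
Let $\mathcal M$ be the $\Z[\qq]$-span of the $E_p$. By Proposition~\ref{P:walk} it is stable under right multiplication by the $T_y$. Modulo $\qq\mathcal M$ only the greedy folding contributes, so by \eqref{E:count}
\[
 E_pT_y\equiv(-1)^{L(p)+\ell(y)-L(p\act y)}E_{p\act y}.
\]
By Theorem~\ref{T:dem}, the element
\[
 T_xT_y-(-1)^{\ell(x)+\ell(y)-\ell(x*y)}T_{x*y}=\sum_zc_zT_z,\qquad c_z\in\Z[\qq],
\]
therefore acts as zero on $\mathcal M/\qq\mathcal M$. Suppose that some $c_z(0)$ is nonzero. Choose such a $z$ of maximal length, and a $z$-positive $p$. By Lemma~\ref{L:rigid}, the coefficient of $E_{pz}$ in $E_p\sum_{z'}c_{z'}T_{z'}$ is congruent to $c_z(0)$ modulo $\qq$. This is a contradiction.
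\end{proof}

\end{document}
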